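\documentclass[a4paper]{amsart}
\usepackage{amssymb,microtype}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tn}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheoremstyle{body}{}{}{\itshape}{}{\bfseries}{}{ }%
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\newtheoremstyle{intro}{}{}{\itshape}{}{\bfseries}{}{ }%
  {\thmname{#1}\thmnote{ #3}.}
\numberwithin{equation}{subsection}
\theoremstyle{body}
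\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{intro}
\newtheorem*{thmintro}{Theorem}
\begin{document}

\title{The ring schemes that preserve \'etale maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Kallen and Borger proved that Witt vector functors of finite length
preserve \'etale maps. We determine all the representable ring-valued functors
with this property over a noetherian base, and all the countably presented ones
over any base. They are the finitely presented ring schemes that locally admit a
Teichm\"uller lift. Among flat ring schemes, they are the finitely presented ones
with connected fibers. In particular, every polynomial ring law on a
finite-dimensional affine space preserves \'etale maps. We also answer a question
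of Borger by showing that his theorem fails when there are two Frobenius lifts at
the same prime.
\end{abstract}

\maketitle

\section*{Introduction}

An affine ring scheme over a (commutative) ring $R$ is a functor $P$ from
$R$-algebras to rings which, as a set-valued functor, is represented by an
$R$-algebra $\Lambda$. Thus the elements of $P(A)$ are the solutions in $A$ of a
fixed system of polynomial equations, and they are added and multiplied by fixed
polynomial formulas. The Witt vectors are the best known example, but there are
many others. For instance, if $g(x)=3x^2-2x^3$, then the formulas
\begin{align*}
(x,z)+(x',z')&=\big(x+x',\ z+z'+xx'(x+x'-1)\big),\\
(x,z)\cdot(x',z')&=\big(xx',\ (xx')^2(1-x)(1-x')+g(x)z'+g(x')z+6zz'\big)
\end{align*}
define a ring structure on $A^2$ for every ring $A$.

Witt vectors of finite length can be used in algebraic geometry largely because
they preserve \'etale maps. In characteristic $p$, this is in
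Illusie~\cite{Illusie}, 0.1.5.8. Van der Kallen~\cite{vdK}, (2.4), proved it for
the classical Witt vectors of arbitrary rings, and the main theorem of
Borger~\cite{BorgerI}, 9.2, extends it to the Witt vectors attached to any set of
primes in a local or global field. For other accounts of the classical case, see
Hesselholt~\cite{Hesselholt} and Bhatt--Lurie--Mathew~\cite{BLM}, 5.4.1. More
recently, Zelich~\cite{Zelich} has treated weakly \'etale maps of almost rings,
and Wagner~\cite{Wagner} has treated $q$-Witt vectors.

Each of these results concerns a particular construction, and this leaves two
questions. The first is what it is about the Witt vectors that makes the theorem
true. The second is whether the hypotheses in \cite{BorgerI} are needed. The
theorem is known to fail in infinite length (\cite{BorgerI}, 9.6), and Borger asks
in 5.5 of that paper whether his main results survive when the primes are not
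distinct.

We answer both questions by classifying the ring schemes that preserve \'etale
maps. The property of the Witt vectors that matters, apart from finiteness, is the
existence of Teichm\"uller representatives. Let us define a \emph{Teichm\"uller
lift} for $P$ to be a morphism $\tau\colon\bA^1\to P$ such that
$$
\tau(st)=\tau(s)\tau(t),\qquad \tau(1)=1,\qquad \tau(0)=0.
$$
The ring scheme displayed above has none over $\bZ$. But it has them locally, as
does every flat finitely presented ring scheme with connected fibers, and local
existence turns out to be exactly what is required.

\medskip

Here is the plan of the paper.

Section 1 contains the definitions and some elementary facts. Ring schemes over a
field were studied by Greenberg~\cite{Greenberg} and Carlson~\cite{Carlson}, and
their coordinate rings over a general base are the birings of
Tall--Wraith~\cite{TW} and Borger--Wieland~\cite{BW}. We will need very little of
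this theory. We define the ghost components of an element of $P$ to be its
eigenvalues on the cotangent space at zero. We also introduce the condition
\begin{equation*}\tag{$*$}
\text{the kernel of $P(R[t])\xrightarrow{\,t\mapsto0\,}P(R)$ generates the unit
ideal in $P(R[t^{\pm1}])$.}
\end{equation*}
It says that the origin of the affine line and its complement are still disjoint
after we apply $P$.

Section 2 constructs Teichm\"uller lifts locally on $R$. Over a strictly henselian
ring $A$, the multiplicative monoid of $P(A)$ decomposes the coordinate ring into
generalized eigenspaces, and we show that this decomposition can be coarsened to a
positive grading. Such a grading gives a Teichm\"uller lift.

Sections 3 and 4 show that local Teichm\"uller lifts are sufficient. A lift over
$R$ makes $P$ an algebra over the big Witt vectors, and section 3 proves that this
algebra is quasi-coherent in the \'etale topology. Here we use the theorem of van
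der Kallen and Borger, for the big Witt vectors only. Section 4 passes from local
lifts to the global conclusion. Section 5 goes in the other direction, deducing
$(*)$ and finite presentation from the preservation of \'etale maps.

Section 6 assembles the main result.

\begin{thmintro}[A]
Let $P=\Spec\Lambda$ be an affine ring scheme over $R$. Assume that $R$ is
noetherian or that $\Lambda$ is a countably presented $R$-algebra. Then the
following are equivalent:
\begin{enumerate}
\item $P$ preserves \'etale maps.
\item $P$ preserves \'etale maps, faithfully flat \'etale maps, and pushouts along
\'etale maps.
\item $P$ is finitely presented and satisfies $(*)$.
\item $P$ is finitely presented and has a Teichm\"uller lift over some faithfully
flat, finitely presented $R$-algebra.
\item $P$ is finitely presented, and over each henselian local $R$-algebra it admits
the structure of an algebra over the big Witt vectors of some finite length.
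\end{enumerate}
If $P$ is flat over $R$, then they are also equivalent to the following:
\begin{enumerate}\setcounter{enumi}{5}
\item $P$ is finitely presented and has connected fibers.
\end{enumerate}
\end{thmintro}

So over any base, every ring structure on $\bA^d_R$ preserves \'etale maps. The
functors $W_{R,E,n}$ of \cite{BorgerI} are finitely presented and have
Teichm\"uller lifts (\cite{BorgerI}, 6.10 and 1.21), so the implication from (d) to
(b) contains 9.2 and 9.4 of that paper. Neither hypothesis in theorem A can be
removed. Without flatness, (f) does not imply (a), by \ref{ex:nonflat}. Without
the assumption on $R$ or $\Lambda$, (a) does not imply finite presentation, by
\ref{ex:uncountable}. In that last setting we prove that $(*)$ is still
necessary, but we do not obtain a classification.

Section 7 applies theorem A to Borger's question. The answer is negative.

\begin{thmintro}[B]
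Let $R$ be a Dedekind domain, and let $(\m_\alpha)_{\alpha\in E}$ be a family of
nonzero prime ideals with finite residue fields, repetitions being allowed. If two
different indices in the support of $n\in\bN^{(E)}$ have the same ideal, then
$W_{R,E,n}$ is not of finite type and does not preserve \'etale maps.
\end{thmintro}

\tableofcontents

\section{Ring schemes and Teichm\"uller lifts}

\subsection{}\emph{General notation.}\label{notation}
Fix a ring $R$ and an affine ring scheme $P=\Spec\Lambda$ over it. For an
$R$-module $M$ and an $R$-algebra $A$, write $M_A=A\tn_RM$. We write
$\lambda(x)\in A$ for the value of $\lambda\in\Lambda$ at $x\in P(A)$, and
$\xi\in P(\Lambda)$ for the universal point. For an ideal $\fa$ of $A$, let
$P(\fa)$ denote the kernel of $P(A)\to P(A/\fa)$.

Being representable, $P$ preserves limits. In particular, it preserves injections
and products, and $P(A)$ is the equalizer of $P(B)\rightrightarrows P(B\tn_AB)$
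whenever $A\to B$ is faithfully flat. If $P$ is finitely presented, then it also
preserves filtered colimits, and it is the base change of a ring scheme over a
finitely generated subring of $R$. If $P$ is moreover flat with connected fibers,
then this model can be chosen to be so too (EGA IV 11.2.6, 9.7.7,
9.3.3~\cite{EGA}). Note here that connected fibers are geometrically connected,
because $P$ has a section.

Finally, put
$$
S=P(R[t]),\qquad T=P(R[t^{\pm1}]),\qquad J=P(tR[t])\subseteq S.
$$
Condition $(*)$ then says that there is a relation
\begin{equation}\label{eq:star}
1=\sum_j a_jb_j\qquad\text{with } a_j\in J,\ b_j\in T.
\end{equation}

\subsection{}\emph{The cotangent module.}\label{cotangent}
Let $I\subseteq\Lambda$ be the ideal of the zero section, so that
$\Lambda=R\oplus I$, and put $\omega=I/I^2$. Let $\Delta^+$ and $\Delta^\times$ be
the maps $\Lambda\to\Lambda\tn_R\Lambda$ that represent addition and
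multiplication. The identities $x+0=0+x=x$ and $x\cdot0=0\cdot x=0$ imply that for
$\lambda\in I$ we have
\begin{equation}\label{eq:coops}
\Delta^+(\lambda)\in\lambda\tn1+1\tn\lambda+I\tn I,\qquad
\Delta^\times(\lambda)\in I\tn I.
\end{equation}

Multiplication by $x\in P(A)$ is an endomorphism of $P_A$ fixing zero. Let $x^*$
denote the induced endomorphism of $\Lambda_A$, and also that of $\omega_A$. By
(\ref{eq:coops}), the map
$$
P(A)\longrightarrow\End_A(\omega_A),\qquad x\mapsto x^*
$$
is a ring homomorphism. For the same reason, if $A\oplus M$ is the split
square-zero extension of $A$ by a module $M$, then
\begin{equation}\label{eq:sqzero}
P(A\oplus M)=P(A)\oplus\Hom_A(\omega_A,M).
\end{equation}
The second summand is a square-zero ideal, on which $x\in P(A)$ acts by
$\varphi\mapsto\varphi\circ x^*$.

\subsection{}\emph{Ghost components.}\label{ghost}
Suppose $P$ is of finite type, and let $k$ be an algebraically closed field over
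$R$. The operators $x^*$ on $\omega_k$, for $x\in P(k)$, commute with each other.
Choose a basis in which they are all upper triangular. The matrix of $\xi^*$ in
this basis has entries in $\Lambda_k$. Those below the diagonal vanish on $P(k)$
and are therefore nilpotent. We call the diagonal entries
$$
w_1,\dots,w_r\in\Lambda_k
$$
the \emph{ghost components} of $P$ over $k$. They define ring homomorphisms
$P(K)\to K$ for every field $K\supseteq k$. If $K$ is algebraically closed, they are
also the ghost components over $K$.

\subsection{}\emph{Teichm\"uller lifts and gradings.}\label{teich}
A Teichm\"uller lift over an $R$-algebra $A$ is an element $\tau(t)\in P(A[t])$
satisfying the three identities in the introduction. It is not required to be a
section of any map, and a product of Teichm\"uller lifts is again one. If $P$ is
finitely presented, then a lift over a filtered colimit of $R$-algebras comes from
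a lift over one of them.

Let $\tau$ be a lift over $R$. Then $(t,x)\mapsto\tau(t)x$ is an action of the
multiplicative monoid $\bA^1$ on $P$. It corresponds to a grading
$\Lambda=\bigoplus_{d\geq0}\Lambda_d$, characterized by
$$
\lambda(\tau(t)x)=t^d\lambda(x)\qquad\text{for }\lambda\in\Lambda_d.
$$
Since $\tau(0)=0$, we have $\Lambda_0=R$ and $I=\bigoplus_{d>0}\Lambda_d$. Also,
the fibers of $P$ are connected, because $t\mapsto\tau(t)x$ joins any geometric
point $x$ to zero.

\begin{lemma}\label{lem:graded}
Suppose $P$ is finitely presented and has a Teichm\"uller lift $\tau$ over $R$.
Let $A$ be an $R$-algebra.
\begin{enumerate}
\item For $f\in A$, the map $P(A)[1/\tau(f)]\to P(A[1/f])$ is an isomorphism.
\item If $x\in P(A)$ acts as zero on $\omega_A$, then $x$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite presentation of $\Lambda$ in which the generators
$\lambda_1,\dots,\lambda_m$ and the relations are homogeneous of positive degree.
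This identifies $P(A)$ with a subset of $A^m$, on which $\tau(f)$ acts by
multiplying each coordinate by a positive power of $f$.

(a): If $x\in P(A)$ maps to zero in $P(A[1/f])$, then its coordinates are killed
by a power of $f$, and so $x$ is killed by a power of $\tau(f)$. Now let
$y\in P(A[1/f])$. After multiplying $y$ by a power of $\tau(f)$, we can lift its
coordinates to $A$. The relations, evaluated at these lifts, are killed by a power
of $f$. So they vanish after we scale by a further power of $\tau(f)$.

(b): The endomorphism $x^*$ of $\Lambda_A$ preserves the grading and sends $I_A$
into $I_A^2$. So $(x^j)^*$ sends $I_A$ into $I_A^{2^j}$, which lies in degrees at
least $2^j$. For large $j$ it therefore kills every $\lambda_i$, and then $x^j=0$.
\end{proof}

\begin{proposition}\label{pro:hensel}
If $P$ has a Teichm\"uller lift over a faithfully flat, finitely presented
$R$-algebra, then it has one over every henselian local $R$-algebra $A$.
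\end{proposition}

The proof is an instance of Deligne's trace construction, SGA 4 XVII
6.3~\cite{SGA4}.

\begin{proof}
Every faithfully flat, finitely presented $A$-algebra maps to an $A$-algebra $D$
which is free of some finite rank $m\geq1$ (EGA IV 17.16.2 and
18.5.11~\cite{EGA}). So there is a lift over such a $D$. It has $m$ images over the
tensor power $D^{\tn_Am}$, and their product is a lift which is invariant under the
symmetric group. Since $P$ preserves limits, it is a lift over the invariant subring
$D'\subseteq D^{\tn_Am}$.

It remains to find an $A$-algebra map $D'\to A$. The operator
$\sum_\sigma\mathrm{sgn}(\sigma)\sigma$ on $D^{\tn_Am}$ is $D'$-linear, and its
image is a free $A$-module of rank one. The action of $D'$ on this image gives the
map.
\end{proof}

\section{Existence of Teichm\"uller lifts}

The purpose of this section is to prove \ref{pro:existence}, which produces
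Teichm\"uller lifts from hypotheses that do not mention them.

\subsection{}\emph{Generalized eigenspaces.}\label{eigen}
Let $A$ be a noetherian strictly henselian local ring, let $k$ be an algebraic
closure of its residue field, and let $G$ be a commutative monoid. A
\emph{character} is a monoid map $\chi\colon G\to(k,\cdot)$. An $A[G]$-module is
\emph{locally finite} if it is a union of submodules that are finite over $A$.

Suppose $M$ is finite over $A$. The image of $A[G]$ in $\End_A(M)$ is a finite
commutative $A$-algebra, and hence a product of local rings. Each factor has
exactly one $A$-algebra map to $k$, since the residue field of $A$ is separably
closed. So the factors are indexed by distinct characters, and we obtain a
decomposition
$$
M=\bigoplus_\chi M_\chi.
$$
It is respected by all $A[G]$-linear maps. It therefore extends to locally finite
modules, and $M\mapsto M_\chi$ is exact. Let us say that $\chi$ \emph{occurs} in
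$M$ if $M_\chi\neq0$. For the diagonal action of $G$ on a tensor product, we have
\begin{equation}\label{eq:tensor}
M_\chi\tn_AM'_{\chi'}\subseteq(M\tn_AM')_{\chi\chi'},
\end{equation}
because the tensor product of two finite local $A$-algebras has only one
$A$-algebra map to $k$ and is therefore local. Last, if $M$ is finite over $A$, then
by Nakayama's lemma the characters occurring in $M$ are the diagonal entries in a
triangular form of the action of $G$ on $k\tn_AM$.

\begin{proposition}\label{pro:local}
Let $A$ and $k$ be as in \ref{eigen}, and let $P$ be an affine ring scheme of finite
type over $A$ with connected fibers. Suppose that each ghost component of $P$ over
$k$ takes infinitely many values on $P(A)$. Then $P$ has a Teichm\"uller lift
over~$A$.
\end{proposition}
\begin{proof}
Let $G$ be the multiplicative monoid of $P(A)$, acting on $\Lambda$ by
$x\mapsto x^*$. If $\Delta^\times(\lambda)=\sum_i\lambda_i'\tn\lambda_i''$, then
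$x^*\lambda=\sum_i\lambda'_i(x)\lambda''_i$. As $A$ is noetherian, it follows that
$\Lambda$ is locally finite. The characters occurring in $\omega$ are the ghost
components $w_1,\dots,w_r$, viewed as maps $G\to k$. Write
$w^a=w_1^{a_1}\cdots w_r^{a_r}$.

\emph{\underline{Step 1}}: Every character $\chi$ occurring in $I$ equals $w^a$
for some nonzero $a\in\bN^r$.

By Krull's intersection theorem, a nonzero element of $I_\chi$ has nonzero image in
an artinian quotient of some local ring of $\Lambda$. So it has nonzero image in
$\Lambda\tn_AA_\p/\p^jA_\p$ for some prime $\p$ of $A$ and some $j$. Hence
$I_\chi\tn_AA_\p/\p^jA_\p$ is nonzero, and therefore so is $I_\chi\tn_A\kappa$,
where $\kappa$ is the residue field at $\p$. Thus $\chi$ occurs in $I_\kappa$.

Now $P_\kappa$ is a connected group scheme of finite type over a field. It is
therefore irreducible and has no embedded points. So $\Lambda_\kappa$ injects into
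its local ring at zero, and $\bigcap_nI_\kappa^n=0$. It follows that $\chi$ occurs in
$I_\kappa^n/I_\kappa^{n+1}$ for some $n\geq1$. This module is an equivariant
quotient of $\omega^{\tn n}\tn_A\kappa$, and (\ref{eq:tensor}) completes the step.

\emph{\underline{Step 2}}: There are positive integers $d_1,\dots,d_r$ such that
$\sum_ia_id_i$ depends only on the character $w^a$.

Let $L\subseteq\bZ^r$ be the group of all $a$ such that $w^a(x)=1$ for every
$x\in G$ at which no $w_i$ vanishes. If $w^a=w^b$, then $a-b\in L$. So we need a
vector with positive entries orthogonal to $L$. By Stiemke's
lemma~\cite{Stiemke}, a subspace of $\bQ^r$ is orthogonal to such a vector as soon
as it contains no nonzero vector with nonnegative entries. It is therefore enough
to prove $L\cap\bN^r=\{0\}$.

Let $H$ be the Zariski closure of the image of $(w_1,\dots,w_r)\colon P(A)\to k^r$.
Because the $w_i$ are additive, $H$ is a closed subgroup of $k^r$. Its identity
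component $H^\circ$ is irreducible and of finite index. Each coordinate $X_i$
takes infinitely many values on $H$, and so it is not identically zero on
$H^\circ$. If $a\in L\cap\bN^r$, then the polynomial $X_1\cdots X_r(X^a-1)$ vanishes
on $H$, and hence $X^a-1$ vanishes on $H^\circ$. Evaluating at the origin gives
$a=0$.

\emph{\underline{Step 3}}: Construction of the lift.

Put $\deg(w^a)=\sum_ia_id_i$, and let $\Lambda_d$ be the sum of the $\Lambda_\chi$
with $\deg\chi=d$. By (\ref{eq:tensor}) and the first two steps, this is a grading
of the $A$-algebra $\Lambda$, with $\Lambda_0=A$ and $I=\bigoplus_{d>0}\Lambda_d$.
It defines an action $(t,x)\mapsto t\bullet x$ of the monoid $\bA^1$ on the scheme
$P$ such that $0\bullet x=0$.

By associativity, $\Delta^\times$ is equivariant when $G$ acts on
$\Lambda\tn_A\Lambda$ through the first factor. So
$\Delta^\times(\Lambda_d)\subseteq\Lambda_d\tn_A\Lambda$, which means that
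$t\bullet(xy)=(t\bullet x)y$. Set $\tau(t)=t\bullet1$. Then $\tau(1)=1$ and
$\tau(0)=0$, and
$$
\tau(s)\tau(t)=(s\bullet1)\tau(t)=s\bullet\tau(t)=\tau(st).
$$
Thus $\tau$ is a Teichm\"uller lift.
\end{proof}

\begin{proposition}\label{pro:existence}
Let $P$ be finitely presented over $R$. Suppose either that $P$ satisfies $(*)$ or
that $P$ is flat with connected fibers. Then $P$ has a Teichm\"uller lift over a
faithfully flat, finitely presented $R$-algebra.
\end{proposition}
\begin{proof}
We may assume $R$ is noetherian, by \ref{notation} and because a relation
(\ref{eq:star}) is defined over a finitely generated subring.

Let us first check that $(*)$ implies that the fibers are connected. Over an
algebraically closed field, the points of the identity component of $P$ form an
ideal. Each $a_j$ in (\ref{eq:star}) is a map $\bA^1\to P$ sending $0$ to $0$, and
so $a_j(1)$ lies in this ideal. Therefore so does $1=\sum_ja_j(1)b_j(1)$.

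Now fix a prime $\p$ of $R$. Put $C=R[t]$ in the first case and $C=\Lambda$ in the
second. In both cases $C$ is flat and of finite type over $R$, and its fiber over
$\p$ is geometrically irreducible. Let $\q$ be the generic point of this fiber, and
let $A$ be a strict henselization of $C_\q$. Let $k$ be an algebraic closure of the
residue field of $A$, and let $k_0$ be the algebraic closure of $\kappa(\p)$ in $k$.

We claim that for each ghost component $w$ over $k_0$, there is an element
$x\in P(C)$ such that $w(x)\in k$ does not lie in $k_0$. In the first case, we have
$\sum_jw(a_j)w(b_j)=1$ in $k_0(t)$. So some $w(a_j)$ is a nonzero element of
$tk_0[t]$, and we take $x=a_j$. In the second case, take $x=\xi$. The resulting
$k$-point of $P_{k_0}$ lies over the generic point, and $w$ is not constant, since
$w(0)=0$ and $w(1)=1$. This proves the claim.

The values $w(x^n)=w(x)^n$ are then distinct. So by \ref{pro:local}, there is a
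Teichm\"uller lift over $A$, and hence over an \'etale $C$-algebra having a prime
over $\q$. This algebra is flat and of finite type over $R$, and so the image of its
spectrum is an open neighborhood of $\p$. A product of finitely many such algebras
is faithfully flat.
\end{proof}

\section{The case of a global lift}

\subsection{}\emph{Big Witt vectors.}\label{witt}
Condition (b) of theorem A asks that, for every \'etale map $A\to B$ of
$R$-algebras,
\begin{itemize}
\item[(E1)] the map $P(A)\to P(B)$ be \'etale,
\item[(E2)] it be faithfully flat if $A\to B$ is, and
\item[(E3)] the map $P(B)\tn_{P(A)}P(C)\to P(B\tn_AC)$ be an isomorphism for every
$A$-algebra $C$.
\end{itemize}

Let $W$ denote the ring scheme of big Witt vectors over $\bZ$, with its usual
Teichm\"uller lift $t\mapsto[t]$. It is represented by the ring $\Sym$ of symmetric
functions, in such a way that the value of $f\in\Sym$ at $[t_1]+\dots+[t_m]$ is
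$f(t_1,\dots,t_m,0,0,\dots)$. For $n\geq1$, let $W_n$ be the quotient whose Witt
components are indexed by the divisors of $n$. So $W_1$ is the identity functor,
each map $W(A)\to W_n(A)$ is surjective, and $\Sym$ is the filtered union of the
coordinate rings of the $W_n$.

The one substantial fact about Witt vectors that we will use is that each $W_n$
satisfies (E1), (E2), and (E3). These follow from 9.2, 6.9, and 9.4 of
\cite{BorgerI}.

\begin{proposition}\label{pro:witt-algebra}
For every Teichm\"uller lift $\tau$ over $R$, there is a unique map
$\rho\colon W_R\to P$ of ring schemes such that $\rho([t])=\tau(t)$. If $P$ is of
finite type, then $\rho$ factors through some $W_n$.
\end{proposition}

This is a form of a standard universal property of symmetric functions; compare
Aguiar--Bergeron--Sottile~\cite{ABS}, theorem 4.3.

\begin{proof}
For $\lambda\in\Lambda_d$, the polynomial $\lambda(\tau(t_1)+\dots+\tau(t_m))$ is
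symmetric and homogeneous of degree $d$, and its formation is compatible with
setting $t_m=0$. As $m$ varies, these polynomials define an element of $\Sym_R$.
We obtain an $R$-algebra map $\Lambda\to\Sym_R$, and hence a map $\rho$ of schemes
satisfying $\rho(\sum_i[t_i])=\sum_i\tau(t_i)$.

An element of $\Sym_R\tn_R\Sym_R$ is determined by its values at the pairs
$(\sum_i[s_i],\sum_j[t_j])$, where the $s_i$ and $t_j$ are indeterminates. Since
$\rho$ respects sums and products of such pairs, and $\rho(1)=1$, it is a ring map.
Uniqueness holds for the same reason. If $\Lambda$ is finitely generated, its image
lies in the coordinate ring of some $W_n$ over $R$. The induced maps
$W_n(A)\to P(A)$ are ring maps because $W(A)\to W_n(A)$ is surjective.
\end{proof}

\begin{lemma}\label{lem:sheaf}
Let $A$ be a ring, and let $F$ be a functor from \'etale $A$-algebras to rings,
equipped with a natural ring map $W_n\to F$. Suppose that for all \'etale
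$A$-algebras $B$ the following hold:
\begin{enumerate}
\item $F$ preserves finite products, and $F(B)$ is the equalizer of
$F(C)\rightrightarrows F(C\tn_BC)$ for every faithfully flat \'etale map $B\to C$;
\item $F(B)[1/[f]]=F(B[1/f])$ for every $f\in B$.
\end{enumerate}
Then for every map $B\to C$ of \'etale $A$-algebras, the map
$$
\theta_{C/B}\colon W_n(C)\tn_{W_n(B)}F(B)\longrightarrow F(C)
$$
is an isomorphism.
\end{lemma}
\begin{proof}
The map $B\to C$ is \'etale. We use induction on its degree $d$, by which we mean
the largest number of points in a geometric fiber. If $d=0$, then $C$ and both sides
are zero. So assume $d\geq1$.

First suppose $B\to C$ is faithfully flat, and let $C^{(i)}$ be the $i$-th tensor
power of $C$ over $B$. For $i\geq1$, each coface map $C^{(i)}\to C^{(i+1)}$ is a
base change of $B\to C$ and has a retraction. So as a $C^{(i)}$-algebra,
$C^{(i+1)}$ is the product of $C^{(i)}$ and an \'etale algebra of degree less than
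$d$. By induction, $\theta$ is an isomorphism for all these coface maps.

By \ref{witt}, the map $W_n(B)\to W_n(C)$ is faithfully flat and its tensor powers
are the rings $W_n(C^{(i)})$. What we have just shown is that the rings
$F(C^{(i)})$ form a descent datum relative to it. By (a), the descended algebra is
$F(B)$. Therefore $\theta_{C/B}$ is an isomorphism.

In general, write the image of $\Spec C$ in $\Spec B$ as a union of open sets
$\Spec B[1/f_j]$. Each map $B[1/f_j]\to C[1/f_j]$ is faithfully flat of degree at
most $d$. By the case just treated, together with (b) and \ref{lem:graded}(a) for
$W_n$, the map $\theta_{C/B}$ becomes an isomorphism when any $[f_j]$ is inverted.
The $f_j$ generate the unit ideal of $C$, and so by (E2) the $[f_j]$ generate that of
$W_n(C)$. Hence $\theta_{C/B}$ is an isomorphism.
\end{proof}

\begin{proposition}\label{pro:global-lift}
If $P$ is finitely presented and has a Teichm\"uller lift over $R$, then $P$
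satisfies \textup{(E1)--(E3)}.
\end{proposition}
\begin{proof}
By \ref{pro:witt-algebra}, we have a map $W_n\to P$. By \ref{notation} and
\ref{lem:graded}(a), we can apply \ref{lem:sheaf}, and so
$P(B)=W_n(B)\tn_{W_n(A)}P(A)$ for every \'etale map $A\to B$. Thus (E1) and (E2)
follow from the case of $W_n$ by base change. For (E3), we have
\begin{align*}
P(B\tn_AC)&=W_n(B\tn_AC)\tn_{W_n(C)}P(C)\\
&=W_n(B)\tn_{W_n(A)}P(C)=P(B)\tn_{P(A)}P(C).\qedhere
\end{align*}
\end{proof}

\section{The case of local lifts}

Local Teichm\"uller lifts cannot in general be made to agree on overlaps
(\ref{ex:nonglobal}), and so we cannot glue the Witt vector algebra structures of
the previous section. Instead we will glue the spectra of the values of $P$ and
prove that the result is affine. As in \cite{BorgerI}, sections 7--8, and
\cite{BorgerII}, the tools are an integral ghost map and Chevalley's theorem. We use
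the latter in the form due to Rydh~\cite{Rydh}, theorem 8.1: an algebraic space that
receives an integral surjective morphism from an affine scheme is affine.

\subsection{}\emph{The ghost algebra.}\label{ghost-algebra}
Suppose $R$ is noetherian and $P$ is of finite type. For an $R$-algebra $B$, let
$H(B)$ be the ring of $B$-linear endomorphisms of $\omega_B$ that commute with
$\xi^*$ after base change to $\Lambda_B$. It is the kernel of the map
$$
\End_B(\omega_B)\longrightarrow\Hom_B(\omega_B,\Lambda\tn_R\omega_B),\qquad
\varphi\mapsto[\varphi,\xi^*].
$$
Since $\omega$ is finitely presented, we have $H(B)=H(R)_B$ when $B$ is flat over
$R$. Let $Q$ be the center of $H(R)$. It is a finite commutative $R$-algebra. It is
the common kernel of the commutators with finitely many generators of $H(R)$, and so
$Q_B$ is the center of $H(B)$ when $B$ is flat.

For $x\in P(B)$, the operator $x^*$ lies in $H(B)$ because $P(\Lambda_B)$ is
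commutative, and it is central because $x$ is a specialization of $\xi$. So we have
a ring map
$$
w\colon P(B)\longrightarrow Q_B\subseteq\End_B(\omega_B),\qquad x\mapsto x^*,
$$
which is natural in flat $R$-algebras $B$.

\begin{lemma}\label{lem:ghost}
In the setting of \ref{ghost-algebra}, let $R'$ be an \'etale $R$-algebra over which
there is a Teichm\"uller lift $\tau$, and let $B$ be an \'etale $R'$-algebra.
\begin{enumerate}
\item For $b\in B$, the elements $b$ and $w(\tau(b))$ lie in the same primes of
$Q_B$.
\item The map $\Spec Q_B\to\Spec P(B)$ is integral and surjective.
\item The map $P(B)\tn_{P(R')}Q_{R'}\to Q_B$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{teich}, the module $\omega_B$ is graded in degrees $1,\dots,N$ for some
$N\geq1$, and $\tau(b)$ acts as $b^d$ in degree $d$. Therefore in $Q_B$ we have
\begin{equation}\label{eq:monic}
\prod_{d=1}^N\big(b^d-w(\tau(b))\big)=0.
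\end{equation}

(a): Every prime contains one of the factors in (\ref{eq:monic}).

(b): By (\ref{eq:monic}), the image of $B$ in $Q_B$ is integral over $P(B)$. As $Q_B$
is finite over $B$, the map $w$ is integral. Its kernel is a nil ideal, by
\ref{lem:graded}(b), and so it is surjective on spectra.

(c): Choose $W_n\to P$ over $R'$ as in \ref{pro:witt-algebra}. Then \ref{lem:sheaf}
applies to $P$, and by (a) it also applies to the functor $B\mapsto Q_B$. So both
sides agree with $W_n(B)\tn_{W_n(R')}Q_{R'}$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
If $P$ is finitely presented and has a Teichm\"uller lift over a faithfully flat,
finitely presented $R$-algebra, then $P$ satisfies \textup{(E1)--(E3)}.
\end{theorem}
\begin{proof}
The ring scheme, the faithfully flat algebra, and the lift are all defined over a
finitely generated subring of $R$ (EGA IV 8.10.5 and 11.2.6~\cite{EGA}). So we may
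assume $R$ is noetherian.

Let $\p$ be a prime of $R$. By \ref{pro:hensel}, there is a lift over the
henselization of $R_\p$, and hence over an \'etale $R$-algebra that maps to
$\kappa(\p)$. This algebra then maps to $(R/\p)[1/f]$ for some $f\notin\p$. By
noetherian induction, a finite product $R'$ of such algebras admits an $R$-algebra
map to $\kappa(\p)$ for \emph{every} prime $\p$. In particular, $R'$ is faithfully
flat and \'etale. There is a lift $\tau$ over $R'$, and so by \ref{pro:global-lift},
(E1)--(E3) hold for $R'$-algebras.

Let $R^{(i)}$ be the $i$-th tensor power of $R'$ over $R$, and put
$$
U=\Spec P(R'),\qquad\Gamma=\Spec P(R^{(2)}).
$$
Applying $P$ to the descent groupoid of $R\to R'$, and using (E1) and (E3) over
$R'$, we obtain an \'etale groupoid $\Gamma\rightrightarrows U$. The map $w$ gives a
morphism of groupoids
\begin{equation}\label{eq:groupoids}
\big(\Spec Q_{R^{(2)}}\rightrightarrows\Spec Q_{R'}\big)\longrightarrow
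\big(\Gamma\rightrightarrows U\big),
\end{equation}
and by \ref{lem:ghost}(c), the square of source maps and the square of target maps
are cartesian.

\emph{\underline{Step 1}}: $\Gamma$ is an equivalence relation on $U$.

The stabilizer group scheme is closed in $\Gamma$ and hence unramified over $U$. So
its identity section is an open immersion, and it is enough to show that each
geometric point $u\colon P(R')\to K$ has trivial stabilizer.

By \ref{lem:ghost}(b), the point $u$ extends to $Q_{R'}$. This makes $K$ an
$R$-algebra and gives $R$-algebra maps $y\colon R'\to K$ and $e\colon Q\to K$. Keep
$e$ fixed, and for any $R$-algebra map $y'\colon R'\to K$, put
$u_{y'}=(y'\tn e)\circ w$. Thus $u=u_y$. Because (\ref{eq:groupoids}) is cartesian,
the arrows with source $u_y$ are in bijection with the maps $y'$, and the arrow
corresponding to $y'$ has target $u_{y'}$.

In particular, all the points $u_{y'}$ have isomorphic stabilizers. So by the choice
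of $R'$, we may assume that $y$ takes values in $\kappa(\p)\subseteq K$, where $\p$
is the kernel of $R\to K$. Suppose $u_{y'}=u_y$. By \ref{lem:ghost}(a), for
$b\in R'$ we have
$$
y(b)=0\iff u_y(\tau(b))=0\iff u_{y'}(\tau(b))=0\iff y'(b)=0.
$$
So $y$ and $y'$ have the same kernel. The residue field of this prime is
$\kappa(\p)$, and both maps are $R$-linear; therefore $y'=y$. Thus there is only one
arrow from $u$ to itself.

\emph{\underline{Step 2}}: The quotient $Z=U/\Gamma$ is $\Spec P(R)$.

By step 1, $Z$ is an algebraic space. The morphism (\ref{eq:groupoids}) induces a
map $\Spec Q\to Z$ of quotients. Because (\ref{eq:groupoids}) is cartesian, the base
change of this map along the \'etale cover $U\to Z$ is $\Spec Q_{R'}\to U$. So it is
integral and surjective, by \ref{lem:ghost}(b), and Chevalley's theorem shows that
$Z$ is affine. Its coordinate ring is the equalizer of
$P(R')\rightrightarrows P(R^{(2)})$, which is $P(R)$.

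\emph{\underline{Step 3}}: Conclusion.

By step 2, the map $P(R)\to P(R')$ is faithfully flat, and its tensor square is
$P(R^{(2)})$. By (E3) over $R'$, its higher tensor powers are the rings
$P(R^{(i)})$. Let $A$ be any $R$-algebra. Again by (E3) over $R'$, the rings
$P(R^{(i)}\tn_RA)$, for $i\geq1$, form a descent datum relative to $P(R)\to P(R')$.
The descended algebra is $P(A)$, by \ref{notation}. Therefore
$$
P(R')\tn_{P(R)}P(A)=P(R'\tn_RA).
$$
It follows that faithfully flat base change along $P(R)\to P(R')$ turns each of the
statements (E1)--(E3) into the same statement for $R'$-algebras, where we know it.
All three descend, and the theorem follows.
\end{proof}

\section{Necessary conditions}

In this section $R$ and $P$ are arbitrary, and we assume throughout that $P$
preserves \'etale maps. We will apply this assumption only to localizations
$A\to A[1/t]$. Recall the rings $S$ and $T$ and the ideal $J$ from \ref{notation}.

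\begin{proposition}\label{pro:star}
$P$ satisfies $(*)$.
\end{proposition}
\begin{proof}
If not, there is a map $\sigma\colon T\to K$ to a field such that $\sigma(J)=0$. Let
$A\subseteq R[t]^\bN$ be the $R[t]$-algebra of sequences $(f_i)$ such that $f_i(0)$
is independent of $i$. The projections $A[1/t]\to R[t^{\pm1}]$ and $\sigma$ define a
ring map
$$
\Sigma\colon P(A[1/t])\longrightarrow K^\bN.
$$
The images in $S$ of an element of $P(A)$ under the various projections are
congruent modulo $J$. So $\Sigma$ sends $P(A)$ to constant sequences. Since
$P(A[1/t])$ is finitely generated over $P(A)$, the image of $\Sigma$ lies in a
finitely generated $K$-subalgebra of $K^\bN$, and so it contains only finitely many
idempotents.

On the other hand, $A$ contains $t\cdot R[t]^\bN$, and hence $A[1/t]$ contains
$R[t]^\bN$. So $P(A[1/t])$ contains $S^\bN$, and the image of $\Sigma$ contains every
sequence of zeros and ones. This is a contradiction.
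\end{proof}

\begin{proposition}\label{pro:omega}
The module $\omega$ is not the union of an increasing sequence of proper submodules.
If $R$ is noetherian or $\Lambda$ is countably generated, then $\omega$ is finitely
generated.
\end{proposition}
\begin{proof}
Since $S\to T$ is \'etale, the image of $\Spec T$ in $\Spec S$ is open and
quasi-compact. Let $\fa\subseteq S$ be a finitely generated ideal defining its
complement. Then $\fa T=T$, and any ideal of $S$ that generates the unit ideal in $T$
contains a power of $\fa$.

Let $M$ be an $R[t]$-module with $M[1/t]=0$, and put $L=\Hom_{R[t]}(\omega[t],M)$.
The map $R[t]\oplus M\to R[t^{\pm1}]$ is the localization at $t$. So by
(\ref{eq:sqzero}), the map $S\oplus L\to T$ is \'etale, and in particular flat. It
kills the square-zero ideal $L$, and hence $L\tn_ST=0$. As $T$ is flat over $S$, the
annihilator of any $\varphi\in L$ generates the unit ideal in $T$. Therefore
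\begin{equation}\label{eq:torsion}
\text{for each $\varphi\in L$, there is an $n\geq1$ such that
$\varphi(\fa^n\omega[t])=0$.}
\end{equation}
Here $S$ acts on $\omega[t]$ as in \ref{cotangent}.

Now suppose $\omega$ is the union of proper submodules
$\omega_1\subseteq\omega_2\subseteq\cdots$, and choose elements
$\lambda_n\in\omega$ not in $\omega_n$. Since $\omega[t^{\pm1}]$ is a $T$-module and
$\fa^nT=T$, we have $\fa^n\omega[t^{\pm1}]=\omega[t^{\pm1}]$. So there are integers
$c_n\geq0$ such that $t^{c_n}\lambda_n\in\fa^n\omega[t]$. Take
$$
M=\bigoplus_{n\geq1}\ (\omega/\omega_n)\tn_RR[t]/(t^{c_n+1}).
$$
Each element of $\omega$ lies in all but finitely many $\omega_n$, and so the
projections define a map $\varphi\colon\omega[t]\to M$. For every $n$, the $n$-th
component of $\varphi(t^{c_n}\lambda_n)$ is nonzero. This contradicts
(\ref{eq:torsion}) and proves the first assertion.

The second assertion follows at once when $\Lambda$, and hence $\omega$, is countably
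generated. When $R$ is noetherian, it follows from a result of
Rentschler~\cite{Rentschler}, for which we include a proof. If $\omega$ is not
finitely generated, it contains a strictly increasing sequence of submodules $N_i$.
Let $N$ be their union, and embed each $N/N_i$ in an injective module $D_i$. Since
$\bigoplus_iD_i$ is injective, the evident map $N\to\bigoplus_iD_i$ extends to
$\omega$. The preimages of the submodules $D_1\oplus\dots\oplus D_n$ are then proper
and exhaust $\omega$, contrary to the first assertion.
\end{proof}

\begin{proposition}\label{pro:fg}
If $\omega$ is a finitely generated $R$-module, then $\Lambda$ is a finitely
generated $R$-algebra.
\end{proposition}
\begin{proof}
By \ref{pro:star}, there is a relation (\ref{eq:star}). Put
$y_j=a_j\xi\in P(t\Lambda[t])$. Choose $\lambda_1,\dots,\lambda_m\in I$ generating
$\omega$, and let $\Lambda'\subseteq\Lambda$ be the subalgebra generated by the
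coefficients of the finitely many polynomials $\lambda_i(y_j)\in\Lambda[t]$. We will
show $\Lambda'=\Lambda$.

For every $n$, we have $\Lambda=R[\lambda_1,\dots,\lambda_m]+I^n$, and the map
$y_j\colon\Lambda\to\Lambda[t]$ sends $I^n$ into $t^n\Lambda[t]$. So its image lies in
$\Lambda'[t]+t^n\Lambda[t]$ for every $n$, and hence in $\Lambda'[t]$. Therefore
$\xi=\sum_jb_jy_j$ lies in the subring $P(\Lambda'[t^{\pm1}])$ of
$P(\Lambda[t^{\pm1}])$. This says that $\Lambda\subseteq\Lambda'[t^{\pm1}]$, and so
$\Lambda=\Lambda'$.
\end{proof}

\begin{proposition}\label{pro:fp}
If $\Lambda$ is finitely generated and countably presented, then it is finitely
presented.
\end{proposition}
\begin{proof}
Let us first show that if $A$ is an $R[t]$-algebra with an augmentation
$A\to R[t]$, then the ring $P(A[1/t])$ is generated by the images of $P(A)$ and $T$.
Let $B_i$ be the $i$-th tensor power of $A$ over $R[t]$, and let $B$ be the union of
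the sequence $B_1\subseteq B_2\subseteq\cdots$. The ring $P(B[1/t])$ is generated over
$P(B)$ by finitely many elements. Because $\Lambda$ is finitely generated, they all
lie in some $P(B_i[1/t])$. Consider the map $B\to A$ which is the identity on factor
number $i+1$ and the augmentation on the others. It has a section, so
$P(B[1/t])\to P(A[1/t])$ is surjective, and the generators map into the image of
$T$. This proves the assertion.

Now write $\Lambda$ as a quotient of $R[x]=R[x_1,\dots,x_m]$, where each $x_i$ maps
into $I$. The kernel is countably generated. Suppose it is not finitely generated.
Then it has generators $g_1,g_2,\dots$ such that $g_n\notin(g_1,\dots,g_{n-1})$ for
all $n$. Let $d_n$ be the degree of $g_n$, choose integers $c_1<c_2<\cdots$ with
$c_n>nd_n$, and put
$$
A=R[x,t]/(t^{c_1}g_1,\ t^{c_2}g_2,\ \dots).
$$
This algebra is augmented by $x_i\mapsto0$, and $A[1/t]=\Lambda[t^{\pm1}]$. Using the
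grading by powers of $t$, we see that $t^{nd_n}g_n\neq0$ in $A$ for every $n$.

By the first paragraph, we can write $\xi=\sum_{j=1}^sb_jy_j$ in $P(A[1/t])$, where
$b_j\in T$ and $y_j\in P(A)$. Put $C=\Lambda^{\tn s}[t]$. The $y_j$ define an
$R[t]$-algebra map $h\colon C\to A$, and $\xi$ is the image of a point
$\eta\in P(C[1/t])$. For some $N\geq1$, the elements $z_i=t^Nx_i(\eta)$ lie in the
subring $C$ of $C[1/t]$ and satisfy $h(z_i)=t^Nx_i$ in $A$. The identity
$$
t^{Nd_N}g_N(z_1/t^N,\dots,z_m/t^N)=0
$$
holds in $C[1/t]$. Its left side is a polynomial in the $z_i$ with coefficients in
$R[t]$, and so it holds in $C$. Applying $h$ gives $t^{Nd_N}g_N=0$ in $A$, a
contradiction.
\end{proof}

\section{Ring schemes and \'etale morphisms}

\begin{theorem}\label{thm:main}
Suppose $R$ is noetherian or $\Lambda$ is countably presented. Then conditions
\textup{(a)--(e)} of theorem A are equivalent. If $P$ is flat, they are equivalent to
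condition \textup{(f)}.
\end{theorem}
\begin{proof}
Assume (a). Then $(*)$ holds by \ref{pro:star}, and $\Lambda$ is finitely generated
by \ref{pro:omega} and \ref{pro:fg}. It is therefore finitely presented, either
because $R$ is noetherian or by \ref{pro:fp}. So (a) implies (c). Next, (c) implies
(d) by \ref{pro:existence}, (d) implies (b) by \ref{thm:sufficient}, and (b) contains
(a).

By \ref{pro:hensel} and \ref{pro:witt-algebra}, (d) implies (e). Conversely, (e)
gives a Teichm\"uller lift over the henselization of each local ring of $R$, and
hence over an \'etale neighborhood of each prime. Finitely many of these
neighborhoods cover $\Spec R$, which gives (d).

Finally, (d) implies (f) by \ref{teich}, and when $P$ is flat, (f) implies (d) by
\ref{pro:existence}.
\end{proof}

\begin{corollary}
If $P$ satisfies the conditions of \ref{thm:main}, then it preserves weakly \'etale
maps.
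\end{corollary}
\begin{proof}
Let $A\to B$ be weakly \'etale. By Bhatt--Scholze~\cite{BSproetale}, theorem 2.3.4,
there is a faithfully flat ind-\'etale map $B\to C$ such that $A\to C$ is
ind-\'etale. Since $P$ preserves filtered colimits, $P(A)\to P(C)$ is ind-\'etale and
$P(B)\to P(C)$ is faithfully flat. This implies that $P(A)\to P(B)$ is weakly \'etale
(Gabber--Ramero~\cite{GR}, lemma 3.1.2).
\end{proof}

\subsection{}\emph{Teichm\"uller lifts need not exist globally.}\label{ex:nonglobal}
Many relatives of the Witt vectors come with a Teichm\"uller lift, and for them
\ref{pro:global-lift} is enough. Examples are the Witt--Burnside rings of finite
groups~\cite{DS} and the quotients of the Lubin--Tate--Witt vectors by their Witt
filtration (see Rezk~\cite{Rezk}, sections 2--4).

The ring scheme in the introduction is different. The polynomial $g(x)$ is congruent
to $x^2$ modulo $2$ and to $x^3$ modulo $3$, and the ring structure is the one that
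makes
$$
(x,z)\mapsto\big(x,\ g(x)+6z\big)
$$
a homomorphism to the product ring. A Teichm\"uller lift over $\bZ$ would have image
$(t^a,t^b)$ for some $a,b\geq1$. Reducing modulo $2$ and modulo $3$ gives $b=2a$ and
$b=3a$, which is impossible. So this ring scheme is not an algebra over $W$.
Nevertheless it preserves \'etale maps, by \ref{thm:main}.

\subsection{}\emph{Connected fibers are not enough without flatness.}\label{ex:nonflat}
Let $R=\bF_p[\eps]/(\eps^2)$, and let $P(A)$ be the subring of $A$ defined by the
equation $\eps(x^p-x)=0$. Then $P$ is finitely presented, and its only fiber is the
affine line. But $S=\bF_p+\eps\bF_p[t]$, so $J^2=0$ and $(*)$ fails. By
\ref{pro:star}, $P$ does not preserve \'etale maps. The identity functor has the same
fiber, and so no condition on the fibers alone can replace $(*)$.

\subsection{}\emph{Finite presentation can fail over large rings.}\label{ex:uncountable}
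Let $R$ be the ring of $\bF_2$-valued functions on an uncountable set, and let $\fa$
be the ideal of functions with countable support. Put
$$
P(A)=\{a+b\eps\in A[\eps]/(\eps^2)\mid\fa b=0\}.
$$
Its coordinate ring $R[x,y]/(\fa y)$ is not finitely presented, because $\fa$ is not
finitely generated.

We claim $P(A)[1/f]=P(A[1/f])$. It is enough to show that if $\fa$ kills the image of
$b\in A$ in $A[1/f]$, then it kills some $f^nb$. If not, choose $e_n\in\fa$ with
$e_nf^nb\neq0$ for each $n$. The $e_n$ are all multiples of a single element
$e\in\fa$, and then $ef^nb\neq0$ for all $n$, a contradiction. Now \ref{lem:sheaf},
applied with $W_1$, gives $P(B)=B\tn_AP(A)$ for every \'etale map $A\to B$. So $P$
preserves \'etale maps.

\section{Several Frobenius lifts at one prime}

\subsection{}\emph{The functors.}
Let $R$ and $(\m_\alpha)_{\alpha\in E}$ be as in theorem B. Let $K$ be the fraction
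field of $R$, and let $q_\alpha$ be the cardinality of $R/\m_\alpha$. We recall the
construction of \cite{BorgerI}, 1.11 and 2.2--2.4, which does not use that the ideals
are distinct.

Consider torsion-free $R$-algebras with commuting endomorphisms $\psi_\alpha$ such
that $\psi_\alpha(f)\equiv f^{q_\alpha}$ modulo $\m_\alpha$ for all $f$. Let
$\Lambda_{R,E}$ be the free such algebra on one generator $e$. It is a subalgebra of
the polynomial ring $K[\psi_i(e)\mid i\in\bN^{(E)}]$, where
$\psi_i=\prod_\alpha\psi_\alpha^{i_\alpha}$. For $n\in\bN^{(E)}$, put
$$
\Lambda_{R,E,n}=\Lambda_{R,E}\cap K[\psi_i(e)\mid i\leq n].
$$
The equivariant maps given by $e\mapsto e\tn1+1\tn e$ and $e\mapsto e\tn e$ make
$\Spec\Lambda_{R,E}$ a ring scheme. They restrict to $\Lambda_{R,E,n}$ because the
quotient module $\Lambda_{R,E}/\Lambda_{R,E,n}$ is flat. The functor $W_{R,E,n}$ is
the ring scheme $\Spec\Lambda_{R,E,n}$.

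\begin{theorem}
Suppose $\m_\alpha=\m_\beta$ and $n_\alpha,n_\beta\geq1$ for two different indices
$\alpha,\beta$. Then $\Lambda_{R,E,n}$ is not finitely generated, and $W_{R,E,n}$ does
not preserve \'etale maps.
\end{theorem}

The reason is that the difference of the two Frobenius lifts, divided by a
uniformizer, has divided powers. The induction below is the familiar one for divided
powers in $\delta$-rings; compare Bhatt--Scholze~\cite{BSprisms}, lemma 2.35.

\begin{proof}
By \ref{thm:main}, the second assertion follows from the first. Let $\cO$ be the
localization of $R$ at $\m_\alpha$, let $\pi$ be a uniformizer, and write
$q=q_\alpha$ and $B=\cO\tn_R\Lambda_{R,E}$. Define
$\delta_\alpha,\delta_\beta\in B$ by $\psi_\alpha(e)=e^q+\pi\delta_\alpha$ and
$\psi_\beta(e)=e^q+\pi\delta_\beta$. Since $\pi$ divides $q$, we have
$$
\psi_\alpha\psi_\beta(e)=(e^q+\pi\delta_\alpha)^q+\pi\psi_\alpha(\delta_\beta)
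\equiv e^{q^2}+\pi\delta_\beta^q\mod\pi^2B.
$$
The left side is symmetric in $\alpha$ and $\beta$. So
$\delta_\alpha^q\equiv\delta_\beta^q$ modulo $\pi$, and the element
$u_0=\delta_\alpha-\delta_\beta$ satisfies $u_0^q\in\pi B$.

Suppose $u_j\in B$ satisfies $u_j^q\in\pi B$, and put $u_{j+1}=u_j^q/\pi$. Then
$\psi_\alpha(u_j)\in\pi B$, and hence
$$
u_{j+1}^q\equiv\psi_\alpha(u_{j+1})=\psi_\alpha(u_j)^q/\pi\equiv0\mod\pi B.
$$
By induction, all the elements
$$
u_j=\pi^{-(q^j-1)/(q-1)}\,u_0^{q^j}
$$
lie in $B$. They are polynomials in $\psi_\alpha(e)$ and $\psi_\beta(e)$ over $K$, and
so they lie in $\cO\tn_R\Lambda_{R,E,n}$.

Let $D\subseteq K[x]$ be the $\cO$-module spanned by $1$ and the monomials
$$
\pi^{-v}x^d\qquad\text{with } d\geq1\text{ and } v\leq\frac{d-1}{q-1}.
$$
It is a subring. The $q$-th power of each of these monomials lies in $\pi D$, because
$qv+1\leq(qd-1)/(q-1)$. Therefore the substitutions $x\mapsto\pi x$ and $x\mapsto0$
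both reduce to the $q$-th power map on $D/\pi D$. Let $\psi_\alpha$ be the first, and
let $\psi_\gamma$ be the second for all $\gamma\neq\alpha$. These commute, and the
congruence condition is vacuous at the primes different from $\m_\alpha$. So there is
an equivariant map $B\to D$ sending $e$ to $x$. It sends $u_0$ to $x$.

If $\Lambda_{R,E,n}$ were finitely generated, the images of the $u_j$ would lie in an
$\cO$-subalgebra of $D$ generated by finitely many of the monomials above. Such a
subalgebra is spanned by monomials $\pi^{-v}x^d$ with $v\leq cd$, for some fixed
$c<1/(q-1)$. But the image of $u_j$ is a monomial with
$v/d=(1-q^{-j})/(q-1)$, and this exceeds $c$ when $j$ is large.
\end{proof}

\end{document}
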